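\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\w{\mathrm{w}}
\def\fw{\mathfrak{w}}
\def\cO{\mathcal{O}}

\begin{document}
\title[Wetting in an inverse-square potential]{A short proof of the wetting
exponents for a random line in an inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collet, Dunlop and Huillet classified the wetting transitions of a restricted
Solid-on-Solid interface in a potential with tail $-\w/n^{2}$. There is no
transition for $\w>1/8$. When a transition occurs, the density of returns to
the wall jumps if $\w<-3/8$, and vanishes with exponent $\theta/(1-\theta)$,
$\theta=1-\frac12\sqrt{1-8\w}$, if $-3/8<\w<1/8$. We give a short
self-contained proof. The excursions are summed according to their height, and
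the exponent follows by dominated convergence in a series of positive terms.
The argument also gives the critical amplitude, and the marginal cases
$\w=-3/8$ and $\w=1/8$ for general potentials.
\end{abstract}
\maketitle

\section{\textbf{INTRODUCTION and SUMMARY of RESULTS}}

\subsection{Physical background}$ $

A line fluctuating at height $z$ above a wall loses an entropy of order
$1/z^{2}$ per unit length. A potential $-\w/z^{2}$ competes with this repulsion
on every scale, so that the critical exponents of wetting depend on $\w$. This
regime was analyzed in the continuum by Kroll and Lipowsky \cite{KL} and by
Lipowsky and Nieuwenhuizen \cite{LN}.

Collet, Dunlop and Huillet \cite{CDH} proved the corresponding theorem on the
lattice, for general potentials with this tail. Its hard part is the exponent
of the continuous transition. They study the decaying solution of the
eigenvalue equation for the transfer matrix, at a distance $\epsilon$ from the
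edge of the spectrum. They construct solutions in three zones by fixed point
arguments, and match them by estimating eight Wronskians
\cite[Appendix A.14]{CDH}.

The exponent can also be reached through general theories. Once the solutions
at $\epsilon=0$ are known, a Doob transform turns the line into a pinned
Bessel-like random walk. The tail of the return time of such a walk was found
by Alexander \cite[Theorem 2.1]{Al}, by coupling it to a walk embedded in a
Bessel process. Alternatively, one can view the walk as a Krein string and use
the Tauberian theorems for Krein's correspondence \cite{Ka,KW}. In both cases
the main work lies in the theorem quoted.

The proof below uses none of these results. We work with the \emph{growing}
solution instead of the decaying one. It is a polynomial in $\epsilon$ with
nonnegative coefficients, and one elementary bound on these coefficients holds
at all heights. There is therefore nothing to match.

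\subsection{Model and summary of results}$ $

The setting is that of \cite{CDH}. The numbers $b_{n}=e^{V(n)}>0$, $n\ge1$, are
fixed throughout and satisfy
\begin{equation}\label{hyp}
b_{n}=1-\frac{\w}{n^{2}}+\cO(n^{-2-\zeta})
\end{equation}
for some $\zeta>0$, which we may take at most $1$. The parameter is $b_{0}>0$.
A path $X_{0}=0,X_{1},\dots,X_{N}$ in $\{0,1,2,\dots\}$ with steps $\pm1$ has
probability
\begin{equation*}
Z_{N}^{-1}\,2^{-N}\prod_{i=0}^{N}b_{X_{i}}^{-1}.
\end{equation*}
Either $X_{N}$ is free, or $N$ is even and $X_{N}=0$ (the bridge). The Gibbs
potential and the density of returns are
\begin{equation*}
\Phi(b_{0})=-\lim_{N\to\infty}\frac{\log Z_{N}}{N},\qquad
m(b_{0})=\lim_{N\to\infty}\frac{\mathbf{E}\,\#\{i\le N:X_{i}=0\}}{N}.
\end{equation*}
Let $Q_{p,q}=\mathbf{1}_{|p-q|=1}/(2\sqrt{b_{p}b_{q}})$ for $p,q\ge0$, let $R$
be the restriction of $Q$ to $p,q\ge1$, and let $e_{p}$ be the coordinate
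vectors. For $\rho>0$, let $\fw_{1}(\rho)$ be the infimum of $w_{1}$ over the
positive sequences solving
\begin{equation}\label{eqw}
\rho w=Rw+e_{1},
\end{equation}
with $\inf\emptyset=\infty$. When it is finite, $\fw(\rho)$ denotes the
solution with this first entry. Put
\begin{equation*}
\rho_{*}=\lim_{k\to\infty}\big((R^{2k})_{1,1}\big)^{1/(2k)},\qquad
b_{0}^{c}=\lim_{\rho\searrow\rho_{*}}\frac{\fw_{1}(\rho)}{4b_{1}\rho}.
\end{equation*}
For $\w\le1/8$ we set
\begin{equation*}
\nu=\tfrac12\sqrt{1-8\w},\qquad\theta=1-\nu .
\end{equation*}
We write $f\sim g$ if $f/g\to1$, and $f\approx g$ if $f/g$ has a finite positive
limit. The positive constants $c,C$ depend only on $(b_{n})_{n\ge1}$ and may
change from line to line.

The theorem of \cite{CDH} consists of the following statements, which we prove
for both boundary conditions.

\begin{itemize}
\item $m>0$ for $b_{0}<b_{0}^{c}$ and $m=0$ for $b_{0}>b_{0}^{c}$. There is a
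transition, meaning $b_{0}^{c}<\infty$, exactly when $R$ is $1$-transient,
meaning $\fw_{1}(1)<\infty$ (Proposition \ref{thermo}).

\item If $\w>1/8$, there is no transition (Theorem \ref{edge}).

\item If $\w<-3/8$ and there is a transition, $m$ jumps at $b_{0}^{c}$
(Theorem \ref{main}).

\item If $-3/8<\w<1/8$ and there is a transition, then (Theorem \ref{main})
\begin{equation*}
\sum_{p\ge1}\fw_{p}(1+\epsilon)^{2}\approx\epsilon^{-\theta}
\quad(\epsilon\searrow0),\qquad
m(b_{0})\approx(b_{0}^{c}-b_{0})^{\theta/(1-\theta)}
\quad(b_{0}\nearrow b_{0}^{c}).
\end{equation*}
\end{itemize}

In the last case, \cite[Section 5]{CDH} bounds
$\epsilon^{\theta}\sum_{p}\fw_{p}^{2}$ above and below, whereas we obtain its
limit. We also extend to every potential \eqref{hyp} with a transition two laws
which are proved in \cite{CDH} for a hypergeometric family (Theorem
\ref{marginal}).

\begin{itemize}
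\item For $\w=-3/8$, $\;m(b_{0})\approx1/|\log(b_{0}^{c}-b_{0})|$.

\item For $\w=1/8$,
$\;m(b_{0})\approx(b_{0}^{c}-b_{0})^{-2}e^{-K/(b_{0}^{c}-b_{0})}$ with $K>0$.
\end{itemize}

The tools are classical, and our contribution is the way they are combined.
Proposition \ref{thermo} is the renewal solution of pinning models \cite{F,Gi},
together with the minimal solution of Vere-Jones \cite{VJ}. Formula
\eqref{height} is the series form of a continued fraction, whose reading in
terms of paths is due to Flajolet \cite{Fl}. That formula and the expansion in
Lemma \ref{coef} have well-known analogues for strings \cite{KK}. The Bessel
limit in \eqref{limit} is a Mehler--Heine formula, of the kind derived from
recurrences by Aptekarev \cite{Ap}. Theorem \ref{edge}, a version of which is
in \cite[Appendix A.4]{CDH}, is a discrete form of results of Kneser \cite{Kn}
and Levinson \cite{Le}. All of this is proved below. Apart from elementary
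analysis and the spectral theorem, we quote only two textbook facts, stated in
Appendix A.1.

\subsection{Open problems}$ $

Our argument needs a positive solution at $\epsilon=0$. It says nothing about
the essential singularity as $\w\searrow1/8$, a question raised in \cite{CDH}.
It also relies on a three-term recurrence, and we do not know an equally short
proof for lines with longer steps.

\subsection{Organization of the paper}$ $

Section 2 expresses $m$ through one function $G$.

Section 3 writes $G$ as a sum over heights and settles the case $\w>1/8$.

Section 4 gives the jump and the critical index.

Section 5, which is not needed for the theorem of \cite{CDH}, treats the
marginal cases.

The Appendix, Section 6, contains the four proofs deferred from the text.

\section{\textbf{GIBBS POTENTIAL and DENSITY of RETURNS}}

Put $G(\rho)=\fw_{1}(\rho)/(2b_{1})\in(0,\infty]$.

\begin{proposition}\label{thermo}
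$(i)$ We have $\rho_{*}\ge1$ and $b_{0}^{c}=G(1)/2$. If $b_{0}^{c}<\infty$,
then $\rho_{*}=1$. On $(\rho_{*},\infty)$, the function $G$ is finite, analytic
and convex, and
\begin{equation}\label{norm}
\sum_{p\ge1}\fw_{p}(\rho)^{2}=-2b_{1}G'(\rho).
\end{equation}

$(ii)$ For $b_{0}<b_{0}^{c}$, the equation $G(\rho)=2\rho b_{0}$ has a unique
root $\rho(b_{0})>\rho_{*}$. This root is analytic in $b_{0}$ and decreases to
$\rho_{*}$ as $b_{0}\nearrow b_{0}^{c}$. For both boundary conditions,
\begin{equation}\label{dens}
\Phi(b_{0})=-\log\rho(b_{0}),\qquad
m(b_{0})=\frac{2b_{0}}{2b_{0}-G'(\rho(b_{0}))}>0 .
\end{equation}

$(iii)$ For $b_{0}>b_{0}^{c}$ and both boundary conditions,
$\Phi(b_{0})=m(b_{0})=0$.
\end{proposition}

\textbf{Proof:} See Appendix A.1.

\section{\textbf{The SUM over HEIGHTS and PHASE TRANSITION}}

We shall use one identity three times. If $x_{n+1}+x_{n-1}=p_{n}x_{n}$ and
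$y_{n+1}+y_{n-1}=q_{n}y_{n}$ for $n\ge1$, then by telescoping
\begin{equation}\label{wr}
x_{n+1}y_{n}-x_{n}y_{n+1}
=x_{1}y_{0}-x_{0}y_{1}+\sum_{k=1}^{n}(p_{k}-q_{k})x_{k}y_{k}.
\end{equation}
Define polynomials $\psi_{n}=\psi_{n}(\rho)$ by $\psi_{0}=0$, $\psi_{1}=1$ and
\begin{equation}\label{rec}
\psi_{n+1}+\psi_{n-1}=2\rho b_{n}\psi_{n},\qquad n\ge1 .
\end{equation}

\begin{proposition}\label{sum}
Let $\rho>0$. If $\psi_{n}(\rho)>0$ for all $n\ge1$, then
\begin{equation}\label{height}
G(\rho)=\sum_{n\ge1}\frac{1}{\psi_{n}(\rho)\,\psi_{n+1}(\rho)} .
\end{equation}
Otherwise $G(\rho)=\infty$.
\end{proposition}

\textbf{Proof:} Write $w_{n}=2\sqrt{b_{1}b_{n}}\,u_{n}$ for $n\ge1$, and set
$u_{0}=1$. Then \eqref{eqw} says that $u$ solves the recurrence \eqref{rec},
and $G(\rho)$ is the infimum of the values $u_{1}$ for which $u$ is positive.
By \eqref{wr},
\begin{equation*}
\psi_{n+1}u_{n}-\psi_{n}u_{n+1}=1 .
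\end{equation*}
If some $u$ is positive, this gives $\psi_{n}>0$ for all $n\ge1$ by induction.
If $\psi_{n}>0$ for all $n\ge1$, it gives
\begin{equation*}
\frac{u_{n}}{\psi_{n}}=u_{1}-\sum_{k=1}^{n-1}\frac{1}{\psi_{k}\psi_{k+1}},
\end{equation*}
so $u$ is positive exactly when $u_{1}$ is at least the series in
\eqref{height}. $\Box$

\medskip
\textbf{Remark:} The $n$-th term of \eqref{height} is the contribution of the
excursions of height exactly $n$, see \cite{Fl}. The proofs do not use this
interpretation.

\medskip
From now on $h_{n}=\psi_{n}(1)$. Propositions \ref{thermo} and \ref{sum} give
the criterion
\begin{equation}\label{crit}
b_{0}^{c}<\infty\quad\Longleftrightarrow\quad
h_{n}>0\text{ for all }n\ge1\ \text{ and }\
\sum_{n\ge1}\frac{1}{h_{n}h_{n+1}}<\infty .
\end{equation}

\begin{theorem}\label{edge}
$(i)$ If $\w>1/8$, then $b_{0}^{c}=\infty$. Thus $\Phi$ is analytic and $m$ is
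positive on $(0,\infty)$.

$(ii)$ If $b_{0}^{c}<\infty$, there are constants $A>0$ and $B\in\mathbb{R}$
such that
\begin{equation*}
h_{n}\sim A\,n^{1/2+\nu}\quad\text{if }\w<1/8,\qquad
h_{n}=\sqrt{n}\,\big(A\log n+B+o(1)\big)\quad\text{if }\w=1/8 .
\end{equation*}
\end{theorem}

\textbf{Proof:} See Appendix A.2.

\section{\textbf{CRITICAL INDICES}}

In this section and the next we assume $b_{0}^{c}<\infty$. For $\epsilon\ge0$
let
\begin{equation*}
D(\epsilon)=G(1)-G(1+\epsilon).
\end{equation*}
By Proposition \ref{thermo}, $D$ is increasing and concave, with $D(0)=0$.
Moreover $\epsilon=\rho(b_{0})-1$ decreases to $0$ as
$b_{0}\nearrow b_{0}^{c}$, and
\begin{equation}\label{param}
b_{0}^{c}-b_{0}=\frac{D(\epsilon)}{2}+\epsilon b_{0},\qquad
m(b_{0})=\frac{2b_{0}}{2b_{0}+D'(\epsilon)} .
\end{equation}
It remains to find the behavior of $D$ near $0$. For $n\ge1$ put
$F_{n}=\psi_{n}(1+\epsilon)/h_{n}$. Since $G(1+\epsilon)$ is finite,
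Proposition \ref{sum} gives
\begin{equation}\label{D}
D(\epsilon)=\sum_{n\ge1}\frac{\delta_{n}}{h_{n}h_{n+1}},\qquad
\delta_{n}=1-\frac{1}{F_{n}F_{n+1}} .
\end{equation}

\begin{lemma}\label{coef}
Write $F_{n}=\sum_{j\ge0}a_{j}(n)\epsilon^{j}$, so that $a_{0}(n)=1$. There is
a constant $C$ such that, for all $j\ge0$ and $n\ge1$,
\begin{equation*}
0\le a_{j}(n)\le\frac{(Cn^{2})^{j}}{j!}.
\end{equation*}
For each $j$, as $n\to\infty$,
\begin{equation*}
a_{j}(n)\sim\alpha_{j}n^{2j},\qquad
\alpha_{j}=\prod_{i=1}^{j}\frac{1}{2i(i+\nu)} .
\end{equation*}
\end{lemma}

\textbf{Proof:} See Appendix A.3.

\medskip
The lemma gives $1\le F_{n}\le e^{C\epsilon n^{2}}$, and hence
\begin{equation}\label{bound}
0\le\delta_{n}\le\min(1,C\epsilon n^{2}).
\end{equation}
Let $I(x)=\sum_{j\ge0}\alpha_{j}x^{2j}$, a normalized modified Bessel function.
By dominated convergence in the sum over $j$,
\begin{equation}\label{limit}
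F_{n}\to I(x),\quad\delta_{n}\to1-I(x)^{-2}\qquad
\text{as }\epsilon\searrow0,\ n\sqrt{\epsilon}\to x\in(0,\infty).
\end{equation}

\begin{theorem}\label{main}
Assume $b_{0}^{c}<\infty$.

$(i)$ If $\w<-3/8$, then $m(b_{0})$ has a positive limit as
$b_{0}\nearrow b_{0}^{c}$.

$(ii)$ If $-3/8<\w<1/8$, then
\begin{equation*}
\kappa=\frac{1}{A^{2}}\int_{0}^{\infty}\frac{1-I(x)^{-2}}{x^{1+2\nu}}\,dx
\end{equation*}
is finite and positive. As $\epsilon\searrow0$ and $b_{0}\nearrow b_{0}^{c}$
respectively,
\begin{equation*}
\sum_{p\ge1}\fw_{p}(1+\epsilon)^{2}\sim2b_{1}\nu\kappa\,\epsilon^{-\theta},
\qquad
m(b_{0})\sim\frac{b_{0}^{c}}{\nu}\Big(\frac{2}{\kappa}\Big)^{1/\nu}
(b_{0}^{c}-b_{0})^{\theta/(1-\theta)} .
\end{equation*}
\end{theorem}

\textbf{Proof:} $(i)$ Here $\nu>1$. By \eqref{D}, \eqref{bound} and Theorem
\ref{edge},
\begin{equation*}
D(\epsilon)\le C\epsilon\sum_{n\ge1}n^{1-2\nu}\le C\epsilon .
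\end{equation*}
By concavity, $D'$ is monotone and $D'(\epsilon)\le D(\epsilon)/\epsilon\le C$.
So $D'$ has a finite limit at $0$, and \eqref{param} gives the claim.

$(ii)$ Here $0<\nu<1$. With $n=\lceil x/\sqrt{\epsilon}\,\rceil$, formula
\eqref{D} reads
\begin{equation*}
\epsilon^{-\nu}D(\epsilon)
=\int_{0}^{\infty}\frac{\delta_{n}}{\epsilon^{1/2+\nu}\,h_{n}h_{n+1}}\,dx .
\end{equation*}
By Theorem \ref{edge} and \eqref{limit}, the integrand tends to
$A^{-2}x^{-1-2\nu}(1-I(x)^{-2})>0$. By \eqref{bound}, it is at most
$C\min(y^{1-2\nu},y^{-1-2\nu})$, where $y=n\sqrt{\epsilon}\ge x$. It is thus
bounded by $C\max(1,x^{1-2\nu})$ for $x\le1$ and by $Cx^{-1-2\nu}$ for $x\ge1$.
This bound is integrable, so $0<\kappa<\infty$ and
\begin{equation*}
D(\epsilon)\sim\kappa\,\epsilon^{\nu}.
\end{equation*}
For $\lambda>1$, concavity gives
\begin{equation}\label{chord}
\frac{D(\lambda\epsilon)-D(\epsilon)}{\lambda-1}\le\epsilon D'(\epsilon)
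\le\frac{D(\epsilon)-D(\epsilon/\lambda)}{1-1/\lambda}.
\end{equation}
Divide by $\epsilon^{\nu}$, let $\epsilon\searrow0$, and then let
$\lambda\searrow1$. We get $D'(\epsilon)\sim\nu\kappa\,\epsilon^{-\theta}$,
which is the first claim by \eqref{norm}. Now \eqref{param} gives
\begin{equation*}
b_{0}^{c}-b_{0}\sim\frac{\kappa}{2}\,\epsilon^{1-\theta},\qquad
m(b_{0})\sim\frac{2b_{0}^{c}}{\nu\kappa}\,\epsilon^{\theta},
\end{equation*}
and eliminating $\epsilon$ gives the second claim. $\Box$

\medskip
\textbf{Remark:} If $b_{n}=1$ for $n\ge1$, then $h_{n}=n$,
$b_{0}^{c}=\nu=1/2$, $I(x)=\sinh(\sqrt2x)/(\sqrt2x)$ and $\kappa=\sqrt2$. The
theorem gives $m\sim2(1/2-b_{0})$. This agrees with the exact value
$m=(1/2-b_{0})/(1-b_{0})$ found in \cite[Section 6.3]{CDH}.

\section{\textbf{The MARGINAL CASES}}

The integral defining $\kappa$ diverges at $0$ when $\nu=1$, and at infinity
when $\nu=0$. Separating the divergent part in \eqref{D} leads to the following
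result.

\begin{theorem}\label{marginal}
Assume $b_{0}^{c}<\infty$, let $A$ be as in Theorem \ref{edge}, and let
$\Delta=b_{0}^{c}-b_{0}\searrow0$.

$(i)$ If $\w=-3/8$, then $m(b_{0})\approx1/|\log\Delta|$.

$(ii)$ If $\w=1/8$, then $m(b_{0})\approx\Delta^{-2}e^{-1/(A^{2}\Delta)}$.
\end{theorem}

\textbf{Proof:} See Appendix A.4.

\section{\textbf{APPENDIX: PROOFS}}

\begin{center}
$\bullet$ $A.1$ \textbf{PROOF of PROPOSITION \ref{thermo}.}
\end{center}

We use two standard facts. A compact self-adjoint perturbation of a bounded
self-adjoint operator leaves its essential spectrum unchanged (Weyl's theorem,
\cite[Section XIII.4]{RS}). If differentiable convex functions converge
pointwise on an open interval to a differentiable function, then their
derivatives converge to its derivative \cite[Theorem 25.7]{Ro}.

$(i)$ The sequence $\sum_{k\ge0}\rho^{-k-1}R^{k}e_{1}$ has entries in
$(0,\infty]$ and solves \eqref{eqw}. By that equation, all its entries are
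finite if the first one is. Iterating \eqref{eqw} shows that it lies below
every positive solution. Hence it equals $\fw(\rho)$ when it is finite, and in
all cases
\begin{equation}\label{green}
2b_{1}G(\rho)=\sum_{k\ge0}(R^{k})_{1,1}\,\rho^{-k-1}.
\end{equation}
So $G=\infty$ on $(0,\rho_{*})$, while on $(\rho_{*},\infty)$ it is analytic
and convex, with $G'<0$. By monotone convergence,
$b_{0}^{c}=G(\rho_{*})/(2\rho_{*})$.

Since $b_{n}\to1$, the operator $R$ on $\ell^{2}$ is a compact perturbation of
the one with $b_{n}\equiv1$. Its essential spectrum is therefore $[-1,1]$. The
vector $e_{1}$ is cyclic, so the support of its spectral measure $\mu$ is the
spectrum of $R$. The measure $\mu$ is symmetric, because its moments
$(R^{k})_{1,1}$ vanish for odd $k$. Thus
$\rho_{*}=\max\operatorname{supp}\mu=\|R\|\ge1$.

If $\rho_{*}>1$, then $\rho_{*}$ is isolated in the support and is an atom of
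$\mu$. In that case \eqref{green} diverges at $\rho_{*}$, and both $b_{0}^{c}$
and $G(1)$ are infinite. So $b_{0}^{c}=G(1)/2$ in all cases. Finally, for
$\rho>\rho_{*}$ we have $\fw=(\rho-R)^{-1}e_{1}$, and
$\|\fw\|_{2}^{2}=\langle e_{1},(\rho-R)^{-2}e_{1}\rangle=-\fw_{1}'(\rho)$. This
is \eqref{norm}.

$(ii)$ and $(iii)$ The analytic function $G(\rho)/(2\rho)$ has negative
derivative and maps $(\rho_{*},\infty)$ onto $(0,b_{0}^{c})$. Its inverse is
$\rho(b_{0})$, which thus has the stated properties.

The excursions from $0$ of length $k+2$ have total $Q$-weight
$(R^{k})_{1,1}/(4b_{0}b_{1})$. Cutting a bridge into excursions, we get from
\eqref{green}
\begin{equation*}
\sum_{N\ge0}(Q^{2N})_{0,0}\,\rho^{-2N}
=\sum_{j\ge0}\Big(\frac{G(\rho)}{2\rho b_{0}}\Big)^{j}.
\end{equation*}
The sequence $(Q^{2N})_{0,0}=\|Q^{N}e_{0}\|_{2}^{2}$ is supermultiplicative, so
$r=\lim\|Q^{N}e_{0}\|_{2}^{1/N}$ exists. The identity shows that
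$r=\inf\{\rho:G(\rho)<2\rho b_{0}\}$. Hence $r=\rho(b_{0})$ for
$b_{0}<b_{0}^{c}$, and $r=1$ for $b_{0}\ge b_{0}^{c}$.

For the bridge, $Z_{2N}=b_{0}^{-1}\|Q^{N}e_{0}\|_{2}^{2}$. For the free
endpoint, $Z_{N}=\sum_{p}(b_{0}b_{p})^{-1/2}(Q^{N})_{p,0}$, which is within
factors independent of $N$ of $\|Q^{N}e_{0}\|_{1}$. The vector $Q^{N}e_{0}$ has
at most $N+1$ nonzero entries, so its $\ell^{1}$ and $\ell^{2}$ norms differ by
a factor at most $\sqrt{N+1}$. In both cases $\Phi=-\log r$.

The function $\log Z_{N}$ is convex in $\log b_{0}$, with derivative
$-\mathbf{E}\,\#\{i\le N:X_{i}=0\}$. Hence $m$ exists for $b_{0}\ne b_{0}^{c}$
and equals $-d\log r/d\log b_{0}$. This is $0$ for $b_{0}>b_{0}^{c}$. For
$b_{0}<b_{0}^{c}$, differentiating $G(r)=2rb_{0}$ gives \eqref{dens}. $\Box$

\medskip
\begin{center}
$\bullet$ $A.2$ \textbf{PROOF of THEOREM \ref{edge}.}
\end{center}

Assume $b_{0}^{c}<\infty$, so that $h$ satisfies the conditions in
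\eqref{crit}. In this proof we set $\nu=0$ when $\w>1/8$. Let $g_{0}=0$, and
for $n\ge1$ let $g_{n}=n^{1/2-\nu}$ and $f_{n}=h_{n}/g_{n}>0$. By \eqref{hyp}
and Taylor's formula,
\begin{equation*}
\eta_{n}:=2b_{n}-\frac{g_{n+1}+g_{n-1}}{g_{n}}
=\frac{1/4-\nu^{2}-2\w}{n^{2}}+\cO(n^{-2-\zeta}).
\end{equation*}
Identity \eqref{wr} for $h$ and $g$ reads
\begin{equation}\label{W}
W_{n}:=g_{n}g_{n+1}(f_{n+1}-f_{n})=\sum_{k=1}^{n}\eta_{k}g_{k}^{2}f_{k}.
\end{equation}

$(i)$ Suppose $\w>1/8$. Then $\eta_{k}g_{k}^{2}\le-c/k$ for all $k$ beyond some
$k_{0}$, so $W_{n}$ decreases for $n\ge k_{0}$. If $W_{n}<0$ for some
$n\ge k_{0}$, then $f_{n}\to-\infty$, because $\sum1/(g_{n}g_{n+1})=\infty$.
This is impossible, so $W_{n}\ge0$ and $f_{n}\ge f_{k_{0}}>0$ for all
$n\ge k_{0}$. But then the sum in \eqref{W} tends to $-\infty$, a
contradiction. Hence $b_{0}^{c}=\infty$, and Proposition \ref{thermo} gives the
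rest of $(i)$.

$(ii)$ Now $\w\le1/8$, so $\eta_{n}=\cO(n^{-2-\zeta})$ and \eqref{W} gives
\begin{equation}\label{two}
|W_{n}-W_{n-1}|\le Cn^{-1-2\nu-\zeta}f_{n},\qquad
f_{n+1}-f_{n}=n^{2\nu-1}\big(1+\cO(1/n)\big)W_{n}.
\end{equation}
Let $M_{n}=\max(1,|W_{1}|,\dots,|W_{n}|)$. The second relation gives
$f_{n}\le Cn^{2\nu+\zeta/2}M_{n-1}$, and the first then gives
\begin{equation*}
|W_{n}-W_{n-1}|\le Cn^{-1-\zeta/2}M_{n-1},\qquad
M_{n}\le(1+Cn^{-1-\zeta/2})M_{n-1}.
\end{equation*}
So $M_{n}$ is bounded, and $W_{n}=W+\cO(n^{-\zeta/2})$ for some real $W$.
Summing the second relation in \eqref{two}, we obtain
\begin{equation*}
f_{n}=\Big(\frac{W}{2\nu}+o(1)\Big)n^{2\nu}\quad\text{if }\nu>0,\qquad
f_{n}=W\log n+B+o(1)\quad\text{if }\nu=0 .
\end{equation*}
Since $f_{n}>0$, we have $W\ge0$. It remains to exclude $W=0$.

If $W=0$, then $f_{n}=\cO(n^{\gamma})$ with $\gamma=2\nu$. Suppose this bound
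holds for some $\gamma\in[0,2\nu]$. Summing the first relation in \eqref{two}
from $n+1$ to infinity gives $W_{n}=\cO(n^{\gamma-2\nu-\zeta})$. The second
gives $f_{n+1}-f_{n}=\cO(n^{\gamma-1-\zeta})$, so $\gamma$ may be replaced by
$\max(\gamma-\zeta/2,0)$. After finitely many steps we find that $f$ is
bounded. Then $h_{n}=\cO(\sqrt{n})$ and the series in \eqref{crit} diverges, a
contradiction. $\Box$

\medskip
\begin{center}
$\bullet$ $A.3$ \textbf{PROOF of LEMMA \ref{coef}.}
\end{center}

Identity \eqref{wr} for $\psi(1+\epsilon)$ and $h$ reads
\begin{equation*}
h_{l}h_{l+1}(F_{l+1}-F_{l})=2\epsilon\sum_{k=1}^{l}b_{k}h_{k}^{2}F_{k}.
\end{equation*}
Since $F_{1}=1$, comparing powers of $\epsilon$ gives
\begin{equation}\label{aj}
a_{j+1}(n)=\sum_{l=1}^{n-1}\ \sum_{k=1}^{l}
\frac{2b_{k}h_{k}^{2}}{h_{l}h_{l+1}}\,a_{j}(k).
\end{equation}
Both claims hold for $j=0$, and we argue by induction on $j$.

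By Theorem \ref{edge}, the positive sequence $(h_{n})_{n\ge1}$ is asymptotic to
an increasing one. So the fraction in \eqref{aj} lies between $0$ and a
constant $C$ for all $k\le l$. With this $C$,
\begin{equation*}
0\le a_{j+1}(n)\le\frac{C^{j+1}}{j!}\sum_{l=1}^{n-1}l^{2j+1}
\le\frac{(Cn^{2})^{j+1}}{(j+1)!}.
\end{equation*}
Next, by Theorem \ref{edge} and $b_{k}\to1$, the inner sum in \eqref{aj} is
asymptotic to $\alpha_{j}l^{2j+1}/(j+1+\nu)$ as $l\to\infty$. (For $\nu=0$ the
logarithms cancel, since
$\sum_{k\le l}k^{s}\log^{2}k\sim l^{s+1}\log^{2}l/(s+1)$ for $s\ge0$.) Summing
over $l$ gives
\begin{equation*}
a_{j+1}(n)\sim\frac{\alpha_{j}\,n^{2j+2}}{2(j+1)(j+1+\nu)}
=\alpha_{j+1}n^{2j+2}.\qquad\Box
\end{equation*}

\medskip
\begin{center}
$\bullet$ $A.4$ \textbf{PROOF of THEOREM \ref{marginal}.}
\end{center}

Put $L=\epsilon^{-1/2}$, with $\epsilon$ small.

$(i)$ Here $\nu=1$ and $h_{n}h_{n+1}\sim A^{2}n^{3}$. By Lemma \ref{coef},
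$a_{1}(n)\sim n^{2}/4$ and, uniformly for $n\le L$,
\begin{equation*}
\delta_{n}=\epsilon\big(a_{1}(n)+a_{1}(n+1)\big)+\cO(\epsilon^{2}n^{4}).
\end{equation*}
These remainders contribute $\cO(\epsilon)$ to \eqref{D}, and so do the terms
with $n>L$. Therefore
\begin{equation*}
D(\epsilon)\sim\frac{\epsilon}{2A^{2}}\sum_{n\le L}\frac1n
\sim\frac{\epsilon\,|\log\epsilon|}{4A^{2}}.
\end{equation*}
By \eqref{chord}, $D'(\epsilon)\sim|\log\epsilon|/(4A^{2})$. Then \eqref{param}
gives $\log\Delta\sim\log\epsilon$ and $m\sim8A^{2}b_{0}^{c}/|\log\Delta|$.

$(ii)$ Here $\nu=0$. We split \eqref{D} as $D=S_{1}+S_{2}$, where
\begin{equation*}
S_{1}=\sum_{n>L}\frac{1}{h_{n}h_{n+1}},\qquad
S_{2}=\sum_{n\ge1}\frac{\delta_{n}-\mathbf{1}_{n>L}}{h_{n}h_{n+1}} .
\end{equation*}
By Theorem \ref{edge},
\begin{equation*}
\frac{1}{h_{n}h_{n+1}}=\frac{1}{A^{2}n\log^{2}n}-\frac{2B+o(1)}{A^{3}n\log^{3}n},
\qquad\text{so}\qquad
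S_{1}=\frac{1}{A^{2}\log L}-\frac{B+o(1)}{A^{3}\log^{2}L}.
\end{equation*}
With $n=\lceil xL\rceil$ and $y=n/L\ge x$, we have
\begin{equation*}
S_{2}\log^{2}L=\int_{0}^{\infty}
\frac{L\log^{2}L}{h_{n}h_{n+1}}\,(\delta_{n}-\mathbf{1}_{n>L})\,dx .
\end{equation*}
By \eqref{limit}, the integrand converges for every $x\ne1$. By \eqref{bound}
and $F_{n}F_{n+1}\ge\epsilon a_{1}(n+1)\ge cy^{2}$, we have
$|\delta_{n}-\mathbf{1}_{n>L}|\le C\min(y^{2},y^{-2})$. Also
$h_{n}h_{n+1}\ge cn(1+\log n)^{2}$ and $\log L\le(1+\log n)(1+|\log y|)$. The
integrand is thus bounded in absolute value by
\begin{equation*}
C(1+|\log y|)^{2}\min(y,y^{-3})\le\frac{C}{1+y^{2}}\le\frac{C}{1+x^{2}},
\end{equation*}
and $S_{2}\log^{2}L$ has a finite limit. Adding $S_{1}$ and inverting, we find
a real constant $\beta$ such that
\begin{equation}\label{inv}
\frac{1}{D(\epsilon)}=\frac{A^{2}}{2}\,|\log\epsilon|+\beta+o(1).
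\end{equation}

Since $D$ is positive and concave, $-1/D$ is concave and satisfies
\eqref{chord} in place of $D$. Letting $\epsilon\searrow0$ and then
$\lambda\searrow1$, we get from \eqref{inv} that
$\epsilon D'(\epsilon)/D(\epsilon)^{2}\to A^{2}/2$. By \eqref{param} and
\eqref{inv},
\begin{equation*}
\frac1\Delta=\frac{2}{D(\epsilon)}+o(1)=A^{2}|\log\epsilon|+2\beta+o(1),
\end{equation*}
so $\epsilon\approx e^{-1/(A^{2}\Delta)}$. Finally
\begin{equation*}
m\approx\frac{1}{D'(\epsilon)}\approx\frac{\epsilon}{D(\epsilon)^{2}}
\approx\Delta^{-2}e^{-1/(A^{2}\Delta)}.\qquad\Box
\end{equation*}

\begin{thebibliography}{99}

\bibitem{Al} Alexander, K. S. Excursions and local limit theorems for
Bessel-like random walks. Electron. J. Probab. \textbf{16}, 1--44, (2011).
arXiv:0912.4550.

\bibitem{Ap} Aptekarev, A. I. Asymptotics of orthogonal polynomials in a
neighborhood of the endpoints of the interval of orthogonality. Russian Acad.
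Sci. Sb. Math. \textbf{76}, 35--50, (1993).

\bibitem{CDH} Collet, P.; Dunlop, F.; Huillet, T. Wetting transitions for a
random line in long-range potential. arXiv:1411.5130, (2014).

\bibitem{F} Fisher, M. E. Walks, walls, wetting, and melting. J. Stat. Phys.
\textbf{34}, 667--729, (1984).

\bibitem{Fl} Flajolet, P. Combinatorial aspects of continued fractions.
Discrete Math. \textbf{32}, 125--161, (1980).

\bibitem{Gi} Giacomin, G. \textsl{Random Polymer Models}. Imperial College
Press, 2007.

\bibitem{KK} Kac, I. S.; Krein, M. G. On the spectral functions of the string.
Amer. Math. Soc. Transl. (2) \textbf{103}, 19--102, (1974).

\bibitem{Ka} Kasahara, Y. Spectral theory of generalized second order
differential operators and its applications to Markov processes. Japan. J.
Math. \textbf{1}, 67--84, (1975).

\bibitem{KW} Kasahara, Y.; Watanabe, S. Asymptotic behavior of spectral
measures of Krein's and Kotani's strings. Kyoto J. Math. \textbf{50}, 623--644,
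(2010).

\bibitem{Kn} Kneser, A. Untersuchungen \"{u}ber die reellen Nullstellen der
Integrale linearer Differentialgleichungen. Math. Ann. \textbf{42}, 409--435,
(1893).

\bibitem{KL} Kroll, D. M.; Lipowsky, R. Universality classes for the critical
wetting transition in two dimensions. Phys. Rev. B \textbf{28}, 5273--5280,
(1983).

\bibitem{Le} Levinson, N. The asymptotic nature of solutions of linear systems
of differential equations. Duke Math. J. \textbf{15}, 111--126, (1948).

\bibitem{LN} Lipowsky, R.; Nieuwenhuizen, Th. M. Intermediate fluctuation
regime for wetting transitions in two dimensions. J. Phys. A \textbf{21},
L89--L94, (1988).

\bibitem{RS} Reed, M.; Simon, B. \textsl{Methods of Modern Mathematical Physics
IV: Analysis of Operators}. Academic Press, 1978.

\bibitem{Ro} Rockafellar, R. T. \textsl{Convex Analysis}. Princeton University
Press, 1970.

\bibitem{VJ} Vere-Jones, D. Ergodic properties of nonnegative matrices I.
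Pacific J. Math. \textbf{22}, 361--386, (1967).

\end{thebibliography}
\end{document}
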